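\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dt}{\operatorname{det}_2}
\begin{document}

\title{Lyapunov Exponents of Order $\Ra^{2/3}$ in Two Dimensional Convection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We relate the leading Lyapunov exponent $\lambda_1$ to the strength of the flow in the untruncated convection equations with stress free plates. For every Prandtl number, every horizontal period and every large Rayleigh number we construct a steady solution with
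$\frac16\sqrt{\Ra\,\Nu}\le\lambda_1\le C(\log \Ra)^2\sqrt{\Ra\,\Nu}$,
where $\sqrt{\Ra\,\Nu}$, asymptotically the inverse Kolmogorov time, is of order $\Ra^{2/3}$. The largest exponent on the attractor therefore exceeds the free fall rate $\Ra^{1/2}$ by a power of $\Ra$. In contrast, no trajectory of the Lorenz model or of Humi's six mode model has an exponent of order larger than $\Ra^{1/2}$.
\end{abstract}

{\bf A more vigorous flow ought to be harder to predict. Ruelle made this quantitative by proposing that errors grow at the rate set by the energy dissipation. Evidence for relations of this kind has come from simulations, low order models and measured time series. Here we prove one for a family of exact solutions of the full convection equations, and we show that the resulting growth rate is out of reach of the usual truncated models.}

\section{Introduction}

In units of the layer depth, the thermal diffusion time and the temperature difference, convection in a plane obeys
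\begin{equation}\label{bou}
\begin{aligned}
\partial_t\Delta\psi+J(\psi,\Delta\psi)&=\sigma\Delta^2\psi+\sigma\Ra\,T_x,\\
\partial_tT+J(\psi,T)&=\Delta T ,
\end{aligned}
\end{equation}
where $J(f,g)=f_xg_z-f_zg_x$ and $\sigma$ is the Prandtl number. The velocity is $\mathbf u=(-\psi_z,\psi_x)$. We take period $\Gamma$ in $x$, $\psi=\Delta\psi=0$ at $z=0,1$, and $T=\frac12,-\frac12$ at $z=0,1$ respectively. For a steady solution the Nusselt number satisfies
\begin{equation}\label{bal}
\Nu=\langle|\nabla T|^2\rangle,\qquad \langle|\nabla\mathbf u|^2\rangle=\Ra(\Nu-1),
\end{equation}
with brackets denoting the spatial mean. Thus $\sqrt{\Ra(\Nu-1)}$ is the inverse Kolmogorov time. The leading Lyapunov exponent $\lambda_1$ of a steady solution is the largest real part of an eigenvalue of the linearized equations.

Humi [1] conjectured that stronger turbulence goes with a larger $\lambda_1$. He supported this by computations on the Lorenz model [2] and on a six mode model, in both of which the exponent levels off, and by aircraft data. Ruelle [3] had predicted that $\lambda_1$ is comparable to the inverse Kolmogorov time. Simulations of three dimensional turbulence indicate somewhat faster growth [4,5].

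Less is known rigorously. At the standard parameters the largest exponent of the Lorenz model is that of the conduction state (see [6]). For (\ref{bou}) the conduction state has $\lambda_1\sim(\sigma\Ra)^{1/2}$, and the attractor has bounds that are algebraic in $\Ra$ [7]. We know of no earlier proof that any solution has an exponent of larger order than $\Ra^{1/2}$. Our result is the following.

\begin{theorem}\label{main}
Let $\sigma,\Gamma>0$. There are constants $c,C,\Ra_0>0$ such that for every $\Ra\ge\Ra_0$ the system (\ref{bou}) has a smooth steady solution with $c\,\Ra^{1/3}\le\Nu\le C\,\Ra^{1/3}$ and
\[
\tfrac16\sqrt{\Ra\,\Nu}\ \le\ \lambda_1\ \le\ C(\log\Ra)^2\sqrt{\Ra\,\Nu}.
\]
In particular the global attractor contains a trajectory whose leading Lyapunov exponent is at least a constant times $\Ra^{2/3}$.
\end{theorem}

The solutions are narrow rolls. The law $\Nu\sim\Ra^{1/3}$ for rolls, with cores of constant vorticity, was derived asymptotically by Chini and Cox [8] and confirmed numerically in [9]. Narrow rolls are treated by matched asymptotics in [10,11]. For us the construction of the rolls is a tool, and the new assertion is the growth rate.

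Away from the plates our rolls form a sawtooth shear flow, whose instability is a calculation of Rayleigh's type [12]. Shear instability of columnar convection is a familiar idea in modelling [13], and unstable eigenvalues of plane flows have been located by Birman--Schwinger operators and determinants in [14--16]. The difficulty here is that the sawtooth is only an approximation, and the linearized operator is far from normal. The regions near the plates could in principle remove its eigenvalues. We exclude this by applying Harnack's inequality to the logarithm of a determinant.

In section 2 we construct the rolls, and in section 3 we describe their vorticity gradient. Section 4 contains the proof of Theorem \ref{main}. Section 5 deals with truncated models, and section 6 gives the conclusions.

\section{Narrow Steady Rolls}

\subsection{Scaling and streamlines}

Let $\Gamma L$ be the least multiple of $8$ exceeding $\Ra^{11/50}$. The rolls will have width $1/L$. Put
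\[
\delta=L^{3/2}\Ra^{-1/3},\qquad \ell=\log\Ra,\qquad \ell_1=\log\ell,\qquad M=\ell^{3/5}.
\]
Let $h$ be a parameter comparable to $L\,\Ra^{-1/3}$, and put $\e=h^2$. Then
\begin{equation}\label{scales}
\delta\asymp\Ra^{-1/300},\qquad h\asymp\delta^{34},\qquad L\asymp\delta^{-66},\qquad \e L\asymp\delta^2 .
\end{equation}
The symbols $\lesssim$, $\asymp$ and $o(1)$ refer to $\Ra\to\infty$ with $\sigma,\Gamma$ fixed. A quantity is \emph{negligible} if it is $O(\delta^N)$ for every $N$. Unmarked norms of functions are $L^2$ norms.

Measure length in units of $1/L$ and time in units of $1/\Omega$, where $\Omega=L^2/h^2\asymp\Ra^{2/3}$, and double $T$. Write $\phi$ for the steady stream function and
\[
v=(-\phi_z,\phi_x),\qquad q=-\Delta\phi,\qquad \cL_\nu=v\cdot\nabla-\nu\e\Delta .
\]
In one cell $Q=(0,1)\times(0,L)$ we must solve
\begin{equation}\label{steady}
\cL_1T=0,\qquad \cL_\sigma q=-bT_x,\qquad b=\frac{\sigma\Ra\,h^4}{2L^3},
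\end{equation}
with $\phi=q=0$ on $\partial Q$, $T=1$ at $z=0$, $T=-1$ at $z=L$, and $T_x=0$ on the sides. Reflection in the sides then gives a smooth solution of (\ref{bou}).

Let $f^*(x,z)=f(1-x,L-z)$ and $\rho=\min(x,1-x)\min(z,L-z,1)$. Let $r$ be the distance to the nearest corner, capped at $1$. The fluid will circulate clockwise. At each corner let $y_1$ be the distance along the wall on which it arrives, and $y_2$ the distance along the wall on which it leaves. We look for $q$ in the closed convex set $\cK\subset L^2(Q)$ defined by $q^*=q$ and
\begin{equation}\label{K}
\begin{gathered}
|q|\le M,\qquad |q-1|\le\delta^{200}\ \text{ where }\rho\ge\delta\ell^3,\\
\int_{r<\sqrt\delta}|q|\,\frac{y_1y_2}{r^4}\,dy\le\ell^{0.95}.
\end{gathered}
\end{equation}
For now $q\in\cK$ is arbitrary, and $\phi$ solves $-\Delta\phi=q$ with $\phi|_{\partial Q}=0$. Let $\phi_0,v_0$ correspond to $q\equiv1$. Put $r_1=\delta^{1/4}$ and $\cN=\{\phi<\delta^{0.9}\}$.

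\begin{lemma}\label{geom}
(a) $|v-v_0|\le\delta^{0.49}$. At distance at least $\ell$ from the plates, $|v-v_0|\lesssim\delta\ell^5$.

(b) For $r\le2r_1$, $v=S(-y_1,y_2)+O(Mr)$ with $S=S(r)\asymp\ell$. For $r_1\le r\le\frac14$ the same holds with $S=\frac2\pi\log\frac1r$ and error $O(r)$.

(c) $\rho\lesssim\phi\lesssim\ell\rho$. There is an absolute $s_*>0$ such that $|\nabla\phi|\gtrsim r$ on $\{\phi\le s_*\}$. The sets $\{\phi=s\}$, $0<s\le s_*$, are nested Jordan curves, and $\oint_{\phi=s}|\nabla\phi|\le2L$.

(d) In $\cN$, $M\phi=o(|\nabla\phi|^2)$.
\end{lemma}

\begin{proof}
The set $\{\rho<\delta\ell^3\}$ has area $O(\delta\ell^4)$ per unit height, and away from the plates it consists of two strips. The gradient of the Green function is $O(e^{-c|y-y'|}/|y-y'|)$. This gives (a).

For (b) we argue as in the key lemma of Kiselev and \v Sver\'ak [17]. Extend $q$ oddly across both walls. Up to a harmonic function with gradient $O(Mr)$, $\phi$ is the Newtonian potential of $q$ restricted to $|y'|<\frac12$. The part $|y'|<2r$ contributes $O(Mr)$ to $\nabla\phi$. In the rest, expand $\log|y-y'|$ in powers of $y$. Only terms odd in both coordinates survive, and we get $\nabla\phi=S(y_2,y_1)+O(Mr)$ with
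\[
S=\frac4\pi\int_{2r<|y'|<1/2}q\,\frac{y_1'y_2'}{|y'|^4}\,dy'
=\frac2\pi\log\frac1{\max(r,\sqrt\delta)}+O(\ell^{0.95}+M\ell_1)
\]
by (\ref{K}). The integral is over one quadrant. For $r\ge r_1$ use the same formula for $\phi_0$, and (a).

The lower bounds and the shape of the level curves in (c) are classical for $\phi_0$. They pass to $\phi$ by (a) where $r\ge r_1$, and follow from (b) where $r\le 2r_1$. The bounds on $\phi$ come from integrating the normal derivative from the nearest wall. Also $\oint_{\phi=s}|\nabla\phi|=\int_{\phi>s}q\le2L$. Finally, the ratio in (d) is $O(M/\ell)$ for $r\le2r_1$ and $O(M\delta^{0.4})$ elsewhere.
\end{proof}

We also use that $\phi_0-\frac12x(1-x)$ is $O(e^{-\pi d})$ in $C^1$ at distance $d\ge1$ from the plates. Since $\dv v=0$, Stampacchia's maximum estimate [18] for $\cL_\nu$ does not involve $v$. Hence negligible sources, also in divergence form, produce negligible solutions.

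The next lemma is a form of the homogenization inside closed streamlines studied in [19,20].

\begin{lemma}\label{mix}
Let $\cL_\nu f=0$ in $\{\phi>s\}$, with $\nu\in\{1,\sigma\}$. Let $I(s')$ be the range of $f$ on $\{\phi\ge s'\}$. If $d\ge\delta$ and $s+2d\le s_*$, then
\[
d\,|I(s+d)|^2\lesssim\e\!\!\int\limits_{\phi>s,\ f\in I(s+d)}\!\!|\nabla f|^2,
\qquad
\e\!\int\limits_{\phi>s+d}\!|\nabla f|^2\lesssim\frac{\delta^2}{d}|I(s)|^2 .
\]
Consequently $|I(s+t)|\lesssim e^{-ct/\delta}|I(s)|$ for $s+t\le s_*$.
\end{lemma}

\begin{proof}
Normalize $I(s+d)=[-1,1]$, and call the first right hand side $E$. By the maximum principle each of the sets $\{f>\frac12\}$ and $\{f<-\frac12\}$ contains an arc crossing the annulus $s<\phi<s+d$. Let $A$ be one of the two regions between these arcs.

Let $g$ be a smooth step from $0$ at $-\frac12$ to $1$ at $\frac12$. Let $\zeta$ be a cutoff on $(s,s+d)$ with $\int\zeta\ge d/2$ and $|\zeta'|\lesssim1/d$. By Lemma \ref{geom}(c), $\e\int|\nabla\zeta(\phi)|^2\lesssim\delta^2/d$. The divergence theorem and the equation give
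\[
\int\zeta\,ds=\Big|\int_A\zeta(\phi)\,v\cdot\nabla g(f)\Big|
=\nu\e\Big|\int_A\nabla f\cdot\nabla\big(\zeta(\phi)g'(f)\big)\Big|
\lesssim E+\delta\sqrt{E/d}.
\]
As $d\ge\delta$, this forces $E\gtrsim d$. The second inequality is the energy estimate with a cutoff that depends only on $\phi$. Together they give $|I(s+2d)|\lesssim(\delta/d)|I(s)|$. Iterate with $d$ a large multiple of $\delta$.
\end{proof}

\subsection{The temperature}

Let $T$ solve $\cL_1T=0$ with the boundary conditions above. Then $|T|\le1$ and $T^*=-T$. The flux $\Phi=\int_0^1(\phi_xT-\e T_z)\,dx$ does not depend on $z$. Testing the equation with truncations of $T$ gives
\begin{equation}\label{flux}
\e\int_{|T|<t}|\nabla T|^2=2t\Phi,\qquad 0<t\le1 .
\end{equation}

Let $g$ be the product of a cutoff to $\phi<h$ and a cutoff to $z<2$, with $g=1$ on $z=0$. Then $\Phi=\e\int\nabla T\cdot\nabla g-\int Tv\cdot\nabla g$, and the last integral is $O(h)$. Testing $-\Delta\phi=q$ with $\min(\phi,h)$ times a cutoff in $z$ shows that $\e\|\nabla g\|^2\lesssim h$. Hence $\Phi\lesssim\sqrt{h\Phi}+h$, that is, $\Phi\lesssim h$. Lemma \ref{mix} with $s=d=\delta$ and (\ref{flux}) now give, up to a negligible term,
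\begin{equation}\label{Tcore}
|T|\lesssim(h/\delta)e^{-c\phi/\delta}\asymp L^{-1/2}e^{-c\phi/\delta}\qquad(\phi\ge2\delta).
\end{equation}

Closer to the walls we use barriers. Consider the part of $\cN$ that runs down the wall $x=1$ from $z=\frac12$, along the lower plate, and up the wall $x=0$ to $z=L/2$. Fix on it a smooth function $p\ge1$ with bounded derivatives. We require that $p=z$ for $z\ge2$, and that $p$ have a positive derivative in the direction of flow along each closed side. By Lemma \ref{geom}, $v\cdot\nabla p\gtrsim|v|$. Put
\[
P=A(p)e^{-Y^2},\qquad Y^2=\frac{\phi^2}{\e\chi(p)},
\]
where $\chi\ge1$, the derivatives $\chi',\chi''$ are bounded, and $|A'|/A\lesssim1/\chi$. Since $v\cdot\nabla\phi=0$, differentiation gives
\begin{equation}\label{gauss}
\begin{aligned}
\frac{\cL_\nu P}{P}={}&\Big(\frac{A'}A+\frac{Y^2\chi'}{\chi}\Big)v\cdot\nabla p+\frac{\nu(2-4Y^2)}{\chi}|\nabla\phi|^2\\
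&+O\Big(\frac{(1+Y^2)M\phi}{\chi}+\e\frac{|A'|+|A''|}{A}\Big).
\end{aligned}
\end{equation}

Take $\chi(1)=1$. For $p\le\ell_1$ let $A=1$ and let $\chi'$ be a large constant. For $p\ge\ell_1+1$ let $\chi'=2+1/\ell$ and $A'/A=-(1-1/\ell)/\chi$. Interpolate between these values on $[\ell_1,\ell_1+1]$. Then $\cL_1P\ge0$. For $p\le\ell_1$ this follows from Lemma \ref{geom}(d), and for $p\ge\ell_1$ from $|\nabla\phi|^2/\phi_x=\frac12+O(\ell^{-3})$. Moreover $\chi\asymp p$ and $A^2\lesssim\ell_1/p$ for $p\le L$.

Let $\theta$ be a cutoff which depends only on $z$ near each side wall. It rises from $0$ to $1$ between $z=\frac13$ and $z=\frac14$ near $x=1$, and falls to $0$ between $z=L/4$ and $z=L/2$ near $x=0$. On the rising part $v\cdot\nabla\theta\gtrsim|\theta'|$ and $\theta''^2\lesssim|\theta'|$, so the cutoff costs only $O(\e^2P)$. On the falling part it costs $O(P/L)$. Thus
\begin{equation}\label{cut}
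\cL_\nu(\theta P)\ge\theta\cL_\nu P-CL^{-1}A(L/4)\,|\nabla\phi|^2e^{-c\phi^2/\delta^2}.
\end{equation}
By Lemma \ref{geom}(d), $\cL_1(5-\phi^2/\delta^2)\gtrsim|\nabla\phi|^2/L$. Therefore $\theta P+C(\ell_1/L)^{1/2}(5-\phi^2/\delta^2)$ is a supersolution in $\{\phi<2\delta\}$. It satisfies the Neumann condition on the sides, and it dominates $T$ on the rest of the boundary. With (\ref{Tcore}) and the symmetry we obtain, up to a negligible term,
\begin{equation}\label{Tbound}
|T|\le\theta P+(\theta P)^*+C(\ell_1/L)^{1/2}e^{-c\phi/\delta}.
\end{equation}

Integration gives $\|T\|^2\lesssim\ell\delta$. Also $T\le\frac12$ at height $Ch$ for $\frac14<x<\frac34$, so $\e\|\nabla T\|^2\gtrsim h$. Hence
\begin{equation}\label{Phi}
c_0\le\Phi/h\le1/c_0 .
\end{equation}
Here $c_0$ is absolute once $\Ra$ is large. The constants implicit in the choice of $h$ affect only terms that tend to zero.

\subsection{The vorticity}

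Let $\omega$ solve $\cL_\sigma\omega=-hT_x$ with $\omega|_{\partial Q}=0$. We will show that a multiple of $\omega$ lies in $\cK$.

\begin{lemma}\label{ent}
Let $\cD\subset Q$ be a domain and $|F|\le2$. Suppose that $\cL_\sigma f=-hF_x$ and $\cL_\sigma Z=F^2$ in $\cD$, with zero boundary values. Then $f^2\lesssim\ell Z+h^2$.
\end{lemma}

\begin{proof}
Let $G\ge0$ solve the adjoint Dirichlet problem whose source is a probability density $\mu$. Then $\int f\mu=h\int FG_x$ and $\int Z\mu=\int GF^2$. Testing with truncations of $G$ gives $\sigma\e\int_{G<a}|\nabla G|^2\le a$.

The set $\{a<G<2a\}$ therefore contributes at most $C(\int_{a<G<2a}GF^2)^{1/2}$ to $\int f\mu$. The $O(\ell)$ dyadic values of $a$ between $h^{10}$ and $h^{-10}$ contribute at most $C(\ell\int Z\mu)^{1/2}$ in all. The set $\{G<h^{10}\}$ contributes $O(h)$. So does $\{G>h^{-10}\}$, because the embedding $H_0^1\subset L^4$ gives $|\{G>a\}|\lesssim(a\e)^{-2}$. Now let $\mu$ tend to a point mass.
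\end{proof}

To bound $Z$ we need to know that little time is spent at a corner. Let $m=y_2^2-2y_1^2$ and $\tau=g(m)$, where
\[
g'(m)=\frac1{n\log(1/n)}+\frac{\e}{n^2},\qquad n=(m^2+\e^2)^{1/2}.
\]
We can arrange $0\le\tau\lesssim\ell_1$. Since $\e|g''|\lesssim g'$, Lemma \ref{geom}(b) gives a small fixed $r_2$ with
\begin{equation}\label{tau}
\cL_\sigma\tau\ge g'(m)\big(\tfrac12Sr^2+2\sigma\e\big)\gtrsim1+|\nabla\tau||\nabla\phi|\qquad(r\le r_2).
\end{equation}
Let $\tilde\tau$ be $\tau$ times a cutoff from $r=r_2/2$ to $r=r_2$, summed over the corners.

Put $E_1=e^{-\phi^2/(C_2\e)}$, $E_2=e^{-c_1\phi/\delta}$ and $P_1=e^{-\phi^2/(C_3\e p)}$, with $C_3\gg C_2\gg1$ and $c_1$ small. In $\cN$, by (\ref{gauss}) and (\ref{tau}),
\begin{align*}
\cL_\sigma(\tilde\tau E_i)&\ge cE_i1_{r<r_2/2}-C\ell_1|\nabla\phi|^2(E_i+\e|E_i''|)1_{r<r_2},\\
\cL_\sigma P_1&\ge c|\nabla\phi|^2P_1/p,\\
\cL_\sigma(1-E_2)&\ge L^{-1}E_2\,(c|\nabla\phi|^2-CM\delta),
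\end{align*}
where primes denote derivatives in $\phi$. Outside $\cN$ the functions $E_i$ and $P_1$ are negligible, and we cut them off there. Define
\[
Z_1=\tilde\tau E_11_{z<1}+C\ell_1\theta P_1,\qquad Z_2=L^{-1}\tilde\tau E_2+C\ell_1(1-E_2).
\]
We have $E_1+\e|E_1''|\lesssim P_1$. So, for $C$ large, the three inequalities and (\ref{cut}) give
\[
\cL_\sigma Z_1\ge c\,\theta P^2-C'\ell_1E_2/L,\qquad \cL_\sigma Z_2\ge cE_2/L,
\]
up to negligible terms. By (\ref{Tbound}), the function $Z$ for $F=T$ and $\cD=Q$ satisfies $Z\lesssim Z_1+Z_1^*+\ell_1Z_2$, again up to a negligible term. Thus $Z\lesssim\ell_1^2$ everywhere, and $Z\lesssim\ell_1^2(e^{-c\phi^2/\e}+\phi/\delta+1/L)$ for $z\le1$. Lemma \ref{ent} yields
\begin{equation}\label{om1}
|\omega|\lesssim\ell^{1/2}\ell_1\ \text{ in }Q,\qquad
|\omega|\lesssim\ell^{-1}\ \text{ if } z\le1,\ h\ell\le\phi\le\delta\ell^{-4}.
\end{equation}

Smaller values of $\phi$ need a separate argument. Put $\kappa=\ell^{-1/3}$.

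\begin{lemma}\label{corner}
At each corner, $|\omega|\lesssim\ell^{-1}$ wherever $r<r_1$, $\phi\le h\ell^{-23}$ and $y_1\ge\max(2\kappa y_2,h\ell)$.
\end{lemma}

\begin{proof}
By symmetry consider a lower corner. Let
\[
\cD=\{\phi<h\ell,\ y_1<\tfrac12,\ y_2<r_1\},\qquad B=\exp\big(\kappa(\kappa^2y_2^2-y_1^2)/\e\big).
\]
In $\cD$ we have $v\cdot\nabla(\kappa^2y_2^2-y_1^2)\gtrsim y_1^2+\kappa^2y_2^2$. For $r\le2r_1$ this follows from Lemma \ref{geom}(b), because $M/\kappa=o(\ell)$. For $r\ge2r_1$ the flow is nearly parallel to the wall $y_2=0$. As $\kappa\to0$, it follows that $\cL_\nu B\ge0$ for $\nu=1,\sigma$. Also $B\ge1$ on the parts $y_1=0$ and $y_2=r_1$ of $\partial\cD$.

By Lemma \ref{geom}(d), $\cL_\nu(\phi/h)^{1/2}\gtrsim\ell^{-3/2}|\nabla\phi|^2$ in $\cD$. Let $j$ be a smooth step from $0$ at $\frac14$ to $1$ at $\frac12$. Then
\[
U=B+\ell^2(\phi/h)^{1/2}+j(y_1)
\]
is a supersolution for both operators, and $U\ge1$ on $\partial\cD$ except where $y_2=0$.

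At the corner $(0,0)$ the wall $y_2=0$ is the plate, so $|T-1|\le2U$. We put $F=T-1$ there. At $(1,0)$ that wall is insulating and $\partial B/\partial y_2=0$ on it, so (\ref{Tbound}) gives $|T|\le B+C(\ell_1/L)^{1/2}$. We put $F=T$ there. In both cases $F_x=T_x$ and $F^2\lesssim U+h$.

The barrier $\tilde\tau+\ell^2(\phi/h)^{1/2}$ shows that $\cL_\sigma^{-1}1\lesssim\ell^{5/2}$ for the Dirichlet problem in $\cD$. The Dirichlet semigroup $e^{-t\cL_\sigma}$ thus halves the maximum norm in time $\ell^3$. Moreover $e^{-t\cL_\sigma}U\le U$. Splitting $Z=\int_0^\infty e^{-t\cL_\sigma}F^2dt$ at $t=\ell^5$ gives $Z\lesssim\ell^5(U+h)$.

Write $\omega$ in $\cD$ as a homogeneous solution, which is at most $MU$ in modulus, plus a solution with zero boundary values. By Lemma \ref{ent}, $|\omega|\lesssim MU+\ell^3(U+h)^{1/2}$. At the points in the statement $U\lesssim\ell^{-9}$.
\end{proof}

The measure $y_1y_2r^{-4}dy$ gives each dyadic annulus a bounded mass. We integrate $|\omega|$ against it over $r<\sqrt\delta$, in four ranges.
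\begin{itemize}
\item For $r\le h/\ell$, rescaling by $h/\ell$ gives an equation with bounded drift and bounded divergence form data. The $W^{1,4}$ estimate gives $|\omega|\lesssim M(r\ell/h)^{1/2}$, and the total is $O(M)$.
\item Radii within a factor $\ell^{20}$ of $h$, $\sqrt h$ or $\sqrt\delta$ give $O(M\ell_1)$.
\item For the other radii below $\sqrt h$, Lemma \ref{corner} applies outside an angle $O(\kappa)$. Each annulus gives $O(\ell^{-1}+M\kappa^2)$, and the total is $O(\ell^{14/15})$.
\item For the other radii above $\sqrt h$, the second bound in (\ref{om1}) applies outside an angle $O(\ell^{-39})$. The total is $O(1)$.
\end{itemize}
Hence
\begin{equation}\label{om2}
\int_{r<\sqrt\delta}|\omega|\,y_1y_2r^{-4}dy\lesssim\ell^{14/15}=o(\ell^{0.95}).
\end{equation}

In $\{\phi>\delta\ell^2\}$ the temperature is negligible, so $\omega$ differs negligibly from a homogeneous solution. By Lemma \ref{mix}, $\omega-\omega_c$ is negligible in $\{\phi\ge2\delta\ell^2\}$, where $\omega_c$ is the value at the centre of $Q$. This set contains $\{\rho\ge\delta\ell^3\}$. Testing the equation for $\omega$ with $\phi$ gives
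\[
\sigma\e\int\omega q=h\int\phi_xT=h(L\Phi-2\e),
\]
and therefore
\begin{equation}\label{omc}
\sigma\omega_c=\Phi/h+o(1).
\end{equation}

\begin{proposition}\label{rolls}
For large $\Ra$ there are $h\asymp L\,\Ra^{-1/3}$ and $q\in\cK$ which solve (\ref{steady}). They satisfy $b\asymp h$ and
\begin{equation}\label{est}
\|\nabla T\|^2\lesssim1/h,\qquad \e\|\nabla q\|^2\lesssim\ell\delta,\qquad \|\nabla v\|_\infty\lesssim\ell^2 .
\end{equation}
Moreover $\Ra\,\Nu=(1+o(1))\Omega^2$.
\end{proposition}

\begin{proof}
Consider the map
\[
(q,h)\mapsto\Big(\frac{\omega}{\omega_c},\ L\Big(\frac2{\sigma\omega_c\Ra}\Big)^{1/3}\Big)
\]
on $\cK\times[c,C]L\,\Ra^{-1/3}$. By (\ref{Phi}) and (\ref{om1})--(\ref{omc}) it maps this set into itself, for suitable absolute $c,C$. It is continuous and compact by linear elliptic theory, so Schauder's theorem gives a fixed point. There $h/\omega_c=b$, and (\ref{steady}) holds.

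The first bound in (\ref{est}) is (\ref{flux}). The second is the energy estimate $\e\|\nabla q\|^2\lesssim\|T\|^2$. Since $\sigma\e\Delta q=\dv(qv+(bT,0))$, the $C^{1/2}$ norm of $q$ is at most a power of $\Ra$. The logarithmic estimate for second derivatives of $\phi$ then gives $\|\nabla v\|_\infty\lesssim M\ell$. The last claim follows from (\ref{bal}), since $\langle q^2\rangle=1+o(1)$.
\end{proof}

\section{Structure of the Plumes}

We extend the solution to period $2$ in $x$, with $\phi,q$ odd and $T$ even about each line $x\in\mathbb Z$. From now on we work on $-\frac12<x<\frac32$. Call a function $f$ \emph{small} if $\|f\|^2\lesssim h^{1/5}/\e$. By (\ref{scales}) this implies $\|f\|^2\lesssim\delta^4L$. For example, $\nabla T$ is small. Put $V_0=\frac12$ and $V_1=-\frac12$.

\begin{lemma}\label{plume}
There is a function $a=a_0+a_1$, where $a_j$ is supported in $|x-j|\lesssim\delta\ell^5$ at distance at least $h^{-1/2}$ from the plates, with the following properties.

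(a) $\|a\|^2\lesssim\ell L/\delta$, and $|v-(0,V_j)|\lesssim\delta\ell^5$ on the support of $a_j$.

(b) $\nabla q-a\nabla\phi$, $\sqrt\e\,a$ and $\sqrt\e\,\nabla a$ are small.

(c) $v\cdot\nabla a=e_1+\sqrt\e\,\partial_xe_2$ with $e_1,e_2$ small.

(d) $\int_0^L|\int a_j\,dx-4|^2dz\lesssim\delta L$.
\end{lemma}

\begin{proof}
By symmetry it suffices to work near $x=0$. For $|\phi|<s_*$ and $1\le z\le L-1$ use the coordinates $(s,z)$ with $s=\phi$. Write $\nabla'$ for the gradient in these coordinates. Then (\ref{steady}) becomes
\begin{equation}\label{mises}
q_z-\sigma\e\nabla'\!\cdot(\mathbb A\nabla'q)=-bT_s,\qquad
\mathbb A=\frac1{\phi_x}\begin{pmatrix}|\nabla\phi|^2&\phi_z\\ \phi_z&1\end{pmatrix}.
\end{equation}
The matrix is uniformly elliptic, and $|\nabla'\mathbb A|\lesssim\ell^2$. Let $f$ be $q_s$ or $q_z$. Differentiate (\ref{mises}) and test with $\vartheta(z)^2\zeta(s)^2f$, where $\zeta=1$ for $|s|\le s_*/2$ and $0\le\vartheta\le1$, $|\vartheta'|\lesssim1$. Using (\ref{est}) we obtain
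\begin{equation}\label{par}
\e\int\vartheta^2\zeta^2|\nabla'f|^2+\int\vartheta(\vartheta')_-\zeta^2f^2\lesssim\frac{\sup(\vartheta')_+}{\e}+\frac1h .
\end{equation}

Put $H=h^{-1/2}$. First take $\vartheta=1$ on $[H,L-H]$, with ramps of length $H/2$. On $\{|s|\le s_*/2,\ H\le z\le L-H\}$, (\ref{par}) and then (\ref{mises}) give
\begin{equation}\label{tang}
\e\|\nabla'\nabla'q\|^2\lesssim h^{1/2}/\e,\qquad \|q_z\|^2\lesssim h^{1/2}.
\end{equation}
Next let $\vartheta$ rise over $(L/4,L/2)$ and fall over $(L-3H-1,L-3H)$. Then (\ref{par}) gives a height $z_*$ in the latter interval with $\int_0^{s_*/2}q_s(s,z_*)^2ds\lesssim1/h$.

We use this height to control the top of the cell $Q$. Let $F(s)=q(s,z_*)$ for $0\le s\le s_*/2$, continued as a constant. The function $W=q-F(\phi)$ vanishes on $\partial Q$, and $v\cdot\nabla W=v\cdot\nabla q$. Let $\vartheta$ rise from $0$ at $z_*$ to $1$ at $z_*+1$ and stay equal to $1$. Testing (\ref{steady}) with $\vartheta^2W$ gives, in Cartesian coordinates,
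\[
\sigma\e\int\vartheta^2\nabla q\cdot\nabla W=\int\vartheta\vartheta'\phi_xW^2-2\sigma\e\int\vartheta\vartheta'W\partial_zq-b\int\vartheta^2WT_x .
\]
The first integrand on the right is nonpositive near $x=1$, and is $O(\delta^{400})$ where $\phi\ge s_*/2$. Near $x=0$ its integral is $O(h^{1/2})$ by (\ref{tang}). The other two terms are $O(Mh)$ and $O(M\sqrt{hH})$. Finally $\e\|\vartheta\nabla F(\phi)\|^2\lesssim\e H/h=h^{1/2}$ by the coarea formula. So $\nabla q$ is small on $z>L-2H$, and by symmetry on $z<2H$. It is also small on $|\phi|\ge\delta\ell^5$, by (\ref{K}) and the energy estimate with a cutoff in $\phi$.

Now set $a_0=\vartheta(z)\zeta_1(s)q_s$. Here $\vartheta$ has ramps on $(H,2H)$ and $(L-2H,L-H)$, and $\zeta_1$ falls from $1$ to $0$ over $\delta\ell^5<|s|<2\delta\ell^5$. Parts (a) and (b) follow from Lemma \ref{geom}(a), (\ref{est}), (\ref{tang}) and the last paragraph. Since $v\cdot\nabla=\phi_x\partial_z$ and $\partial_x=\phi_x\partial_s$ in the coordinates $(s,z)$,
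\[
v\cdot\nabla a_0=\phi_x(\vartheta'\zeta_1q_s-\vartheta\zeta_1'q_z)+\partial_x(\vartheta\zeta_1q_z).
\]
With (\ref{tang}) this proves (c). For (d), note that $\int\zeta_1q_s\,ds=2+O(\delta^{200})$ and $dx=(2+O(\delta\ell^5))\,ds$. Thus
\[
\int a_0\,dx=4\vartheta+O\Big(\delta\ell^5\int|a_0|\,dx+\delta^{200}\Big),
\]
and (d) follows from (a) and the Cauchy--Schwarz inequality.
\end{proof}

\section{Analysis of the Linearized Equations}

\subsection{The eigenvalue problem}

Let $\psi$, $\eta=-\Delta\psi$ and $\theta$ now denote perturbations of $\phi$, $q$ and $T$. They vanish on the plates. An eigenvalue $\lambda$, in units of $\Omega$, is a value for which
\begin{equation}\label{eig}
(\lambda+\cL_\sigma)\eta=-t\,[J(\psi,q)+b\theta_x],\qquad (\lambda+\cL_1)\theta=-J(\psi,T)
\end{equation}
has a nonzero solution with $t=1$. We allow any complex $t$ for later use.

Suppose $\re\lambda\ge1$. Testing the second equation with $\bar\theta$ gives $\sqrt\e\|\theta\|\lesssim\|\nabla\psi\|$, because $|T|\le1$. Test the first with $\bar\psi$, and use $|q|\le M$ and (\ref{est}). This gives
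\begin{equation}\label{upper}
\re\lambda\lesssim\ell^2+|t|\ell .
\end{equation}
With $t=1$ this is the upper bound of Theorem \ref{main}.

For the lower bound we restrict to perturbations with $\eta(x+2,z)=i\eta(x,z)$, and likewise for $\psi,\theta$. They are admissible because $8$ divides $\Gamma L$. Their horizontal wavenumbers lie in $\frac\pi4+\pi\mathbb Z$, so $\Delta^{-1}$ is bounded uniformly in $L$.

For $\re\lambda\ge\frac16$ the resolvents $R_\nu=(\lambda+\cL_\nu)^{-1}$ satisfy the energy bounds
\begin{equation}\label{res}
\|R_\nu\|+\sqrt\e\|\nabla R_\nu\|+\sqrt\e\|R_\nu\dv\|+\e\|\nabla R_\nu\dv\|\lesssim1 .
\end{equation}
Then (\ref{eig}) reads $(I+tK(\lambda))\eta=0$, where
\[
K\eta=R_\sigma\big[J(\psi,q)-b\,\partial_xR_1J(\psi,T)\big].
\]
Since $J(\psi,f)=\dv(\psi f_z,-\psi f_x)$, the operator $K$ is Hilbert--Schmidt. It is holomorphic in $\lambda$.

For operators, $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert--Schmidt norms. We use the following facts [21] about $\dt(I+A)=\prod(1+\mu_k)e^{-\mu_k}$, where $\mu_k$ are the eigenvalues of $A$. It is holomorphic in $A$, and it vanishes exactly when $I+A$ is not invertible. Further, $\sum|\mu_k|^2\le\|A\|_2^2$, $\dt(I+AB)=\dt(I+BA)$, and
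\begin{equation}\label{prod}
\dt\big((I+A)(I+B)\big)=\dt(I+A)\dt(I+B)\,e^{-\tr AB}.
\end{equation}
We also need
\begin{equation}\label{ineq}
\log|\dt(I+A+B)|\le\tfrac12\|A\|_2^2+2\|B\|_1 .
\end{equation}
In dimension $N$ this follows from
\[
\log|\det(I+A+B)|\le\|I+A\|_1+\|B\|_1-N\le\re\tr A+\tfrac12\|A\|_2^2+\|B\|_1 ,
\]
and the general case follows by approximation.

\subsection{Reduction to the sawtooth flow}

Put $\Lambda=\ell^{10}$, and assume $\re\lambda\ge\frac16$ and $|\lambda|\le2\Lambda$. In this subsection $\lessapprox$ allows a fixed power of $\ell$ as a factor.

Let $\alpha$ be the wavenumber in $z$, let $D=-i\partial_z$, and let $\langle\alpha\rangle=(1+\alpha^2)^{1/2}$. Let $g(x,\alpha)$ be the Green function of $-\partial_x^2+\alpha^2$ with $g(x+2)=ig(x)$. Summing the images gives
\[
g(0)=\frac{\tanh2\alpha}{2\alpha},\qquad g(1)=\overline{g(-1)}=\frac{(1+i)\sinh\alpha}{2\alpha\cosh2\alpha}.
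\]
Also $|\partial_xg|+\langle\alpha\rangle|g|\lesssim e^{-|\alpha|\operatorname{dist}(x,2\mathbb Z)}$. Define
\[
X_j(\alpha)=\frac{iV_j\alpha}{\lambda+iV_j\alpha},\qquad
\mathsf m_{jk}(\alpha)=-4X_j(\alpha)\,g(j-k,\alpha),\qquad j,k\in\{0,1\}.
\]
On $L^2(\mathbb R)^2$, with $\Pi$ denoting multiplication by $1_{(0,L)}$, let
\[
\cM=\langle D\rangle^{3/4}\,\mathsf m(D)\,\Pi\,\langle D\rangle^{-3/4}.
\]
Finally let $\Sigma=\{\operatorname{dist}(x,\mathbb Z)<\delta\ell^6\}$, and let $w=\delta^{1/2}$ on $\Sigma$ and $w=1$ elsewhere.

\begin{lemma}\label{red}
One has $wKw^{-1}=UV+E$, where $U$ acts on $L^2(\mathbb R)^2$ and
\[
\|U\|_2^2\lessapprox L,\quad \|V\|_2^2\lessapprox\delta^{-1/2}L,\quad \|E\|_2^2\lessapprox\delta L,\quad \|VU-\cM\|_2^2\lessapprox\delta^{1/2}L .
\]
At $\lambda=\Lambda$ one also has $\|UV\|_2^2\lesssim\ell^7L/\Lambda$.
\end{lemma}

\begin{proof}
We use throughout that $\|fB\|_2\le\|f\|\sup_y\|B(y,\cdot)\|$ when $f$ is a function and $B$ has kernel $B(y,y')$.

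Let $\psi^\circ$ be $\psi$, extended oddly across the plates and mollified at scale $\delta^{200}$. The kernels of $\eta\mapsto\psi-\psi^\circ$ and $\eta\mapsto\nabla\psi^\circ$ have norms $O(\delta^{200})$ and $O(\sqrt\ell)$. By the divergence form of $J$ and (\ref{res}), replacing $\psi$ by $\psi^\circ$ changes $K$ by $O(1)$ in $\|\cdot\|_2$. Next,
\[
J(\psi^\circ,q)=-a\,v\cdot\nabla\psi^\circ+(-\psi^\circ_z,\psi^\circ_x)\cdot(\nabla q-a\nabla\phi).
\]
The last term, like $J(\psi^\circ,T)$, has small coefficients. Each contributes an operator with $\|\cdot\|_2^2\lessapprox\delta^4L$.

Let $\Psi_\infty$ solve $-\Delta\Psi_\infty=\eta$ for all real $z$, with $\eta$ extended by zero, and let $\Psi$ be its mollification. The support of $a$ is far from the plates, so there we may replace $\psi^\circ$ by $\Psi$ with a negligible error. Put $\xi=X_j(D)\Psi$ near $x=j$, so that $(\lambda+V_j\partial_z)\xi=V_j\partial_z\Psi$. Then
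\begin{align*}
(\lambda+\cL_\sigma)(a_j\xi)={}&a_jv\cdot\nabla\Psi+a_j\big(v-(0,V_j)\big)\cdot\nabla(\xi-\Psi)\\
&+\xi\,v\cdot\nabla a_j-\sigma\e\dv(\xi\nabla a_j+a_j\nabla\xi).
\end{align*}
Apply $R_\sigma$. By Lemma \ref{plume}(b),(c) and (\ref{res}), the second line contributes an operator with $\|\cdot\|_2^2\lessapprox\delta^4L$. Here we write $\xi\partial_xe_2=\partial_x(\xi e_2)-e_2\xi_x$. Conjugation by $w$ multiplies the squared norms of all the errors so far by at most $1/\delta$.

In the second term on the right, the coefficient has squared norm $\lessapprox\delta L$. Before mollification, the kernel of $\eta\mapsto\nabla(\xi-\Psi)$ has symbol $-(\partial_xg,i\alpha g)\lambda/(\lambda+iV_j\alpha)$. So its norm in $L^2(dz')$ is $\lessapprox1$, uniformly in $x'$. Since $\int w^{-2}dx'\lessapprox1$, this term contributes $\lessapprox\delta L$ after conjugation.

We are left with $-\sum_ja_jX_j(D)\Psi$. On the support of $a_j$ the kernels of $\Psi(x,z)$ and $\Psi_\infty(j,z)$ differ in norm by $\lessapprox\delta$. Replacing the first by the second costs $\lessapprox\delta^2\|a\|^2\lessapprox\delta L$. The range of this error is supported in $\Sigma$, so conjugation by $w$ does not increase it. This proves the decomposition, with
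\[
Uf=\delta^{1/2}\sum_ja_j\langle D\rangle^{-3/4}f_j,\qquad
(V\eta)_j=-\langle D\rangle^{3/4}X_j(D)\,\Psi_\infty[w^{-1}\eta](j,\cdot).
\]

Since $\langle\alpha\rangle^{-3/4}\in L^2$, we have $\|U\|_2^2\lesssim\delta\|a\|^2$. The bound on $V$ follows from $\int\langle\alpha\rangle^{3/2}|g|^2d\alpha\lesssim\operatorname{dist}(x,2\mathbb Z)^{-1/2}$. At $\lambda=\Lambda$,
\[
\|UV\|_2^2\lesssim\delta\|a\|^2\,\ell^6\max_j\int|X_j|^2\langle\alpha\rangle^{-2}d\alpha\lesssim\ell^7L/\Lambda .
\]
Finally,
\[
(VUf)_j=-\sum_k\int\langle D\rangle^{3/4}X_j(D)\,g(j-x,D)\,a_k(x,\cdot)\,\langle D\rangle^{-3/4}f_k\,dx .
\]
We have $\langle\alpha\rangle^{3/4}|g(j-x,\alpha)-g(j-k,\alpha)|\lesssim|x-k|^{1/4}$, and $\int\|a_k(x,\cdot)\|\,dx\lessapprox\sqrt L$. So replacing $x$ by $k$ in $g$ costs $\lessapprox\delta^{1/4}\sqrt L$ in $\|\cdot\|_2$. Lemma \ref{plume}(d) then allows us to replace $\int a_k\,dx$ by $4\Pi$.
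\end{proof}

The operator $UV+E$ is the product of the row $(U,\ \delta^{1/3}I)$ and the column $(V,\ \delta^{-1/3}E)$. Reversing the factors gives
\begin{equation}\label{block}
\dt(I+K)=\dt\left(I+\begin{pmatrix}VU&\delta^{1/3}V\\ \delta^{-1/3}EU&E\end{pmatrix}\right)
=\dt(I+\cM+\mathcal E_1+\mathcal E_2).
\end{equation}
Here $\cM$ is extended by zero, and $\mathcal E_1$ is the lower left block. By Lemma \ref{red},
\begin{equation}\label{errs}
\|\mathcal E_1\|_1+\|\mathcal E_2\|_2^2\lessapprox\delta^{1/6}L .
\end{equation}

\subsection{The determinant of the sawtooth flow}

Write $\cM=AB$ with $B=\Pi\langle D\rangle^{-3/4}$ and $A=\langle D\rangle^{3/4}\mathsf m(D)\Pi$. Then $BA=\Pi\mathsf m(D)\Pi$, and
\begin{equation}\label{mbound}
\|BA\|\lesssim1/\re\lambda,\qquad \|BA\|_2^2\lesssim L/\re\lambda .
\end{equation}
Fix $C_0\ge1$ so that $\sup_\alpha\|\mathsf m(\alpha)\|\le\frac12$ for $\re\lambda\ge C_0$. There $(I+\cM)^{-1}=I-A(I+BA)^{-1}B$ has norm $\lessapprox1$ if $|\lambda|\le2\Lambda$. Also $\|\cM\|_2^2\lessapprox L$, and $\|\cM\|_2^2\lesssim L$ on compact sets of $\lambda$.

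Since $\mathsf m\in L^2$, we have $\|(1-\Pi)\mathsf m(D)\Pi\|_2^2=o(L)$. As in the Kac--Szeg\H o theorem [22], it follows that $L^{-1}\tr(BA)^n\to\frac1{2\pi}\int\tr\mathsf m^n\,d\alpha$ for $n\ge2$. Summing the logarithmic series gives, for $\re\lambda>C_0$,
\begin{equation}\label{f}
\frac1L\log\dt(I+\cM)\to f(\lambda):=\frac1{2\pi}\int\big[\log\det(I+\mathsf m)-\tr\mathsf m\big]\,d\alpha .
\end{equation}
The $2\times2$ determinant is
\[
\det(I+\mathsf m)=\frac{\lambda^2-\Theta(\alpha)}{\lambda^2+\alpha^2/4},\qquad
\Theta(\alpha)=\frac{2\sinh^2\alpha}{\cosh^22\alpha}-\Big(\frac\alpha2-\tanh2\alpha\Big)^2 .
\]
Put $\lambda_*^2=\max\Theta$, with $\lambda_*>0$. Since $\Theta(2)>0.035$, we have $\lambda_*>0.18$.

Choose $\alpha_0$ so that $\Theta<0$ for $|\alpha|\ge\alpha_0$. The integral over $|\alpha|\ge\alpha_0$ in (\ref{f}) is holomorphic for $\re\lambda>0$, its integrand being $O(\alpha^{-2})$. Hence
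\[
f'(\lambda)-\frac1\pi\int_{|\alpha|<\alpha_0}\frac{\lambda\,d\alpha}{\lambda^2-\Theta(\alpha)}
\]
extends holomorphically to $\re\lambda>0$. The last integral tends to infinity as $\lambda\downarrow\lambda_*$, because the smooth function $\Theta$ has an interior maximum. Therefore \emph{$f$ has no holomorphic extension to $\re\lambda>0.18$.}

\subsection{Proof of Theorem \ref{main}}

Suppose that along some sequence $\Ra\to\infty$ there is no eigenvalue with $\re\lambda>0.18$. Then
\[
u(\lambda)=L^{-1}\log|\dt(I+K)|
\]
is harmonic in that half plane. The function $u_0=L^{-1}\log|\dt(I+\cM)|$ is harmonic for $\re\lambda>C_0$. We need three estimates.

First, by (\ref{ineq}), (\ref{block}) and (\ref{errs}), $u$ is bounded above on compact subsets of $\re\lambda>0.18$, uniformly in $\Ra$.

Second, factor $I+\cM$ out of (\ref{block}) and apply (\ref{prod}), (\ref{ineq}) and (\ref{errs}). This gives
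\begin{equation}\label{onesided}
u\le u_0+\delta^{1/13}\qquad(\re\lambda\ge C_0,\ |\lambda|\le2\Lambda).
\end{equation}

Third, consider $\lambda=\Lambda$. A nonzero eigenvalue $\mu$ of $K$ gives a solution of (\ref{eig}) with $t=-1/\mu$. So $|\mu|\lesssim\ell/\Lambda$ by (\ref{upper}). By Lemma \ref{red}, $\sum|\mu|^2\lesssim\ell^7L/\Lambda$. Therefore
\[
\log\dt(I+K)=-\tfrac12\tr K^2+O(\ell^8L/\Lambda^2).
\]
By (\ref{mbound}) the same formula holds for $\cM$. Since $\tr(UV)^2=\tr(VU)^2$, Lemma \ref{red} gives $|\tr K^2-\tr\cM^2|\lessapprox\delta^{1/4}L$. Thus
\begin{equation}\label{far}
|u(\Lambda)-u_0(\Lambda)|\lesssim\ell^8/\Lambda^2 .
\end{equation}

By (\ref{onesided}), the harmonic function $u_0+\delta^{1/13}-u$ is nonnegative in the disc with centre $\Lambda$ and radius $\Lambda-C_0$. Fix $\lambda$ with $\re\lambda>C_0$. For large $\Ra$ it lies in this disc, at a distance from the boundary that is bounded below. Harnack's inequality and (\ref{far}) give
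\[
0\le u_0(\lambda)+\delta^{1/13}-u(\lambda)\le C(\lambda)\,\Lambda\big(\delta^{1/13}+\ell^8/\Lambda^2\big)\to0 .
\]
So $u\to\re f$ for $\re\lambda>C_0$. By the first estimate and Harnack's compactness theorem, a subsequence of $u$ converges to a harmonic function on all of $\re\lambda>0.18$. Then $f$ extends holomorphically to that half plane, which is impossible.

Hence for all large $\Ra$ there is an eigenvalue with real part greater than $0.18$. In the units of (\ref{bou}) this says $\lambda_1>0.18\,\Omega$. By Proposition \ref{rolls}, $\Omega=(1+o(1))\sqrt{\Ra\,\Nu}\asymp\Ra^{2/3}$. This gives the lower bound on $\lambda_1$ and the bounds on $\Nu$. \qed

\section{Truncated Models}

Consider a Galerkin projection of (\ref{bou}) on a fixed finite set of Fourier modes. In this section $\theta$ is the deviation of $T$ from the conduction profile.

\begin{proposition}
Suppose that $\limsup_{t\to\infty}\|\theta\|$ is bounded independently of $\Ra\ge1$ and of the trajectory. Then every trajectory has $\lambda_1\le C\,\Ra^{1/2}$.
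\end{proposition}

\begin{proof}
The projection preserves the two energy identities. For long time averages they give $\langle|\nabla\mathbf u|^2\rangle=\Ra\langle|\nabla\theta|^2\rangle$. All norms on the finite dimensional space are equivalent, so the time average of $\|\mathbf u\|$ is $O(\Ra^{1/2})$. Measure a perturbation $(\mathbf u',\theta')$ by $(\|\mathbf u'\|^2+\Ra\|\theta'\|^2)^{1/2}$. Its logarithmic growth rate is at most $C\|\mathbf u\|+C\,\Ra^{1/2}(1+\|\theta\|)$. Now average in time.
\end{proof}

The hypothesis holds for the six mode model of [1], and for the Lorenz model that it contains. In the notation of that paper, $r$ is the reduced Rayleigh number and the coefficients of $\theta$ are multiples of $Y_1/r$, $Y_2/r$ and $Z/r$. They stay bounded because
\[
\tfrac12\tfrac{d}{dt}\big(Y_1^2+Y_2^2+(Z-r)^2\big)\le-Y_1^2-Y_2^2-bZ(Z-r).
\]

\section{Summary and Conclusions}

We have exhibited exact solutions of the convection equations for which the leading Lyapunov exponent equals the inverse Kolmogorov time, up to a constant from below and a logarithmic factor from above. For these solutions the link proposed in [1] takes the form
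\[
\lambda_1=\Ra^{2/3+o(1)}=\langle|\nabla T|^2\rangle^{2+o(1)}.
\]
The exponent exceeds that of the conduction state, and that of every trajectory of the two models in [1], by a factor of order at least $\Ra^{1/6}$.

The solutions are steady and unstable. The theorem therefore bounds the largest exponent on the attractor from below, and does not determine the exponent of a typical turbulent trajectory. The rolls have no inertial range, so the theorem does not test the empirical relation with the structure constant $C_T^2$ found in [1]. The threshold $\Ra_0$ given by the proof is far above physical values. Whether some other trajectory has an exponent of order larger than $\Ra^{2/3}$ remains open.

\section*{References}

\begin{itemize}
\item[1] Humi, M., 2004: Assessing turbulence strength via Lyaponuv exponents, arXiv:nlin/0409025.
\item[2] Lorenz, E.N., 1963: Deterministic nonperiodic flow, {\it J. Atmos. Sci.}, {\bf 20}, 130--141.
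\item[3] Ruelle, D., 1979: Microscopic fluctuations and turbulence, {\it Phys. Lett. A}, {\bf 72}, 81.
\item[4] Mohan, P., Fitzsimmons, N., and Moser, R., 2017: Scaling of Lyapunov exponents in homogeneous isotropic turbulence, {\it Phys. Rev. Fluids}, {\bf 2}, 114606.
\item[5] Ge, J., Rolland, J., and Vassilicos, J.C., 2025: Eulerian--Lagrangian scaling of the Lyapunov exponent in homogeneous turbulence, arXiv:2507.19972.
\item[6] Oeri, H., and Goluskin, D., 2022: Convex computation of maximal Lyapunov exponents, arXiv:2212.07565.
\item[7] Cao, Y., Jolly, M.S., Titi, E.S., and Whitehead, J.P., 2019: Algebraic bounds on the Rayleigh--B\'enard attractor, arXiv:1905.01399.
\item[8] Chini, G.P., and Cox, S.M., 2009: Large Rayleigh number thermal convection: heat flux predictions and strongly nonlinear solutions, {\it Phys. Fluids}, {\bf 21}, 083603.
\item[9] Wen, B., Goluskin, D., LeDuc, M., Chini, G.P., and Doering, C.R., 2020: Steady Rayleigh--B\'enard convection between stress-free boundaries, {\it J. Fluid Mech.}, {\bf 905}, R4.
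\item[10] Deguchi, K., 2023: On high Taylor number Taylor vortices, arXiv:2212.13662.
\item[11] Steady Rayleigh--B\'enard convection: strongly nonlinear high-wavenumber rolls, 2022, arXiv:2212.05407.
\item[12] Rayleigh, Lord, 1880: On the stability, or instability, of certain fluid motions, {\it Proc. London Math. Soc.}, {\bf 11}, 57.
\item[13] Radko, T., and Smith, D.P., 2012: Equilibrium transport in double-diffusive convection, {\it J. Fluid Mech.}, {\bf 692}, 5--27.
\item[14] Lin, Z., 2004: Some stability and instability criteria for ideal plane flows, {\it Commun. Math. Phys.}, {\bf 246}, 87--112.
\item[15] Latushkin, Y., and Vasudevan, S., 2018: Eigenvalues of the linearized 2D Euler equations via Birman--Schwinger and Lin's operators, {\it J. Math. Fluid Mech.}, {\bf 20}.
\item[16] Cao-Labora, G., Colombo, M., Dolce, M., and Ventura, P., 2026: Instability of two-dimensional Taylor--Green vortices, arXiv:2601.23040.
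\item[17] Kiselev, A., and \v Sver\'ak, V., 2014: Small scale creation for solutions of the incompressible two-dimensional Euler equation, {\it Ann. of Math.}, {\bf 180}, 1205--1220.
\item[18] Stampacchia, G., 1965: Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, {\it Ann. Inst. Fourier}, {\bf 15}, 189.
\item[19] Batchelor, G.K., 1956: On steady laminar flow with closed streamlines at large Reynolds number, {\it J. Fluid Mech.}, {\bf 1}, 177--190.
\item[20] Novikov, A., Papanicolaou, G., and Ryzhik, L., 2005: Boundary layers for cellular flows at high P\'eclet numbers, {\it Comm. Pure Appl. Math.}, {\bf 58}, 867--922.
\item[21] Simon, B., 2005: Trace Ideals and Their Applications, 2nd ed., Amer. Math. Soc.
\item[22] Kac, M., 1954: Toeplitz matrices, translation kernels and a related problem in probability theory, {\it Duke Math. J.}, {\bf 21}, 501--509.
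\end{itemize}

\end{document}
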